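\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\mr}{\mathring}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hbs}{\tau^{(2)}}
\newcommand{\del}{\partial}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\Neg}{neg}
\DeclareMathOperator{\arc}{arc}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[Veering triangulations and the Thurston norm: two prongs]{Veering triangulations and the Thurston norm: allowing two prongs}
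\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landry showed that a veering triangulation, Dehn filled along slopes with at least three prongs, carries every taut surface in the cone over its face of the Thurston norm ball. This fails when two prongs are allowed, that is, for general transitive pseudo-Anosov flows. We determine exactly how it fails: after finitely many more orbits are drilled, every such surface is carried up to isotopy, except that some annuli may have the wrong coorientation. We also show that an incompressible surface is almost transverse to the flow if and only if each closed orbit is homotopic to a loop meeting it only positively. Up to homotopy, we obtain a corresponding normal form for singular surfaces and arbitrary pseudo-Anosov flows.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed, oriented 3-manifold with a pseudo-Anosov flow $\phi$, whose singular orbits $\gamma_i$ have $p_i$ prongs. The \emph{Euler class} of $\phi$ is
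\[
e_\phi=\sum (1-p_i/2)[\gamma_i]\in H_1(M;\R).
\]
A closed oriented surface $S$ with no sphere components, mapped into $M$, satisfies $\chi(S)\le\langle e_\phi,[S]\rangle$. We call $S$ \emph{extremal} if equality holds. The classes on which $-e_\phi$ agrees with the Thurston norm form the cone over a face $\sigma_\phi$ of the norm ball, and a taut surface is extremal exactly when its class lies in $\cone(\sigma_\phi)$. The purpose of this paper is to describe all extremal surfaces.

We need a few definitions, which are made precise in Section~\ref{sec_bkgd}. Suppose $\phi$ is transitive, as it always is when $M$ is atoroidal. Let $U$ be a tubular neighborhood of a finite set $\kappa$ of closed orbits which contains the singular orbits and kills the perfect fits of $\phi$. Then $\mr M=M-\intr(U)$ has a veering triangulation $\tau$, which we call a \emph{veering triangulation of $\phi$}. The meridians of $U$ have at least two prongs, and every veering triangulation with such a filling arises in this way (see \cite{AT24} and the account in \cite{PS26}). The main theorem of Landry \cite{Lan22} says that when every meridian has at least \emph{three} prongs, the 2-skeleton $\hbs$ carries, up to isotopy, precisely the taut surfaces with classes in $\cone(\sigma_\phi)$.

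A surface is \emph{carried with signs} by $\hbs$ if it is carried when coorientations are ignored. Its annuli in $U$ then divide it into positively and negatively cooriented parts, and $\Neg(S)$ denotes the union of the negative ones. A loop $\gamma$ \emph{crosses $S$ negatively} if every loop homotopic to $\gamma$ and transverse to $S$ has a negative intersection with $S$. Incompressible surfaces are understood to be closed, embedded, oriented, possibly disconnected, and without sphere components.

\begin{thm}[Main theorem]\label{thma}
Let $\phi$ be a transitive pseudo-Anosov flow on $M$ and let $S$ be an incompressible surface. Then $S$ is extremal if and only if there is a veering triangulation $\tau$ of $\phi$ such that, up to isotopy, $S$ is carried with signs by $\hbs$ and each component of $\Neg(S)$ is an annulus or a torus component of $S$.

One can obtain $\tau$ from any given veering triangulation of $\phi$ by adding finitely many closed orbits to $\kappa$.
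\end{thm}

\begin{thm}\label{thmb}
Let $\phi$ and $S$ be as in Theorem~\ref{thma}, and let $\tau$ be any veering triangulation of $\phi$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Up to isotopy, $S$ is carried by $\hbs$ (equivalently, $S$ is almost transverse to $\phi$).
\item No closed orbit of $\phi$ crosses $S$ negatively.
\item $S$ is extremal, and no two-pronged orbit in $\kappa$ crosses $S$ negatively.
\end{enumerate}
Unless $\phi$ is an Anosov suspension, these conditions hold whenever $S$ is extremal and no simple closed curve in $S$ is homotopic both to a positive multiple of a closed orbit and to a negative multiple of a closed orbit.
\end{thm}

When all meridians have at least three prongs, the second half of (c) is vacuous and we recover Landry's theorem. Both results rest on a normal form up to homotopy, which needs neither transitivity nor embeddedness.

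\begin{thm}\label{thmc}
Let $\phi$ be any pseudo-Anosov flow on $M$ and let $S$ be a closed, connected, oriented surface of genus at least two. A map $f\colon S\to M$ is extremal if and only if it is homotopic to a map in normal position.
\end{thm}

In \emph{normal position} (Definition~\ref{def_normal}), finitely many disjoint simple closed curves in $S$ are mapped into closed orbits, and the rest of $S$ is immersed transversely to $\phi$. The complementary annuli are Birkhoff annuli, which may have either coorientation. All other complementary pieces are positively transverse.

\begin{cor}\label{cord}
Suppose $M$ fibers over the circle with connected fiber $S$ of genus at least two. If a pseudo-Anosov flow $\phi$ satisfies $\langle e_\phi,[S]\rangle=\chi(S)$, then $S$ is isotopic to a cross section of $\phi$.
\end{cor}

\subsection{Related work on flows}

Mosher's Transverse Surface Theorem \cite{Mos92} gives an almost transverse representative of each integral class that is nonnegative on closed orbits. The strongest earlier results at the level of isotopy are those of Landry--Minsky--Taylor \cite{LMTc}. They prove that being carried is equivalent to being almost transverse, which is the parenthetical statement in (a). They also prove \cite[Theorem B]{LMTc} that $S$ is almost transverse up to isotopy if and only if it is taut, pairs nonnegatively with all closed orbits, and can be \emph{isotoped} to meet the link of two-pronged orbits in $\kappa$ only positively. Our results compare with earlier ones as follows.

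\begin{itemize}
\item Theorem~\ref{thmb}(c) asks only that each component of this link can separately be \emph{homotoped} to meet $S$ positively. It also replaces the homological condition on all closed orbits by the single equation $\chi(S)=\langle e_\phi,[S]\rangle$.
\item Theorem~\ref{thma} describes the taut surfaces in $\cone(\sigma_\phi)$ which are not almost transverse. These exist: Mosher \cite{Mos92} found a flow whose almost transverse classes do not fill the cone over a face. A related example appears in \cite{LMTc}. So the negative annuli cannot be removed from the statement.
\item Theorem~\ref{thmc} is a higher genus counterpart of the theorem of Barbot \cite{Bar95} and Barbot--Fenley \cite{BF13} that essential tori are homotopic to unions of Birkhoff annuli. We use their work to handle torus components.
\end{itemize}

\subsection{Applicability, methods, and outline}

We treat only closed manifolds, whereas \cite{LMTc} allows toral boundary. For nontransitive flows we prove only Theorem~\ref{thmc} and Corollary~\ref{cord}.

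A transverse surface projects to an open disk in the orbit space $\orb$ of $\phi$ \cite{CLR94}, and this yields a monotone map from Fenley's circle $\del\orb$ to the circle at infinity of the surface \cite{LMTd}. We run this construction backwards. Extremality is the equality case of the Milnor--Wood inequality for the action on $\del\orb$, so Matsumoto's rigidity theorem \cite{Mat87} supplies the monotone map, and from it we rebuild the surface.

Normal position implies that the \emph{geometric} intersection number of closed orbits with $S$ is given by a cohomology class on a suitable $\mr M$. We convert this into an isotopy using the tree dual to $S$. That step is an analogue for trees of the fact that a class nonnegative on directed cycles has a nonnegative representing cocycle, as used in \cite{LMTa}. We do not use the flattening process of \cite{Lan22}.

Section~\ref{sec_bkgd} contains background. In Section~\ref{sec_circle} we analyze the monotone map, and in Section~\ref{sec_normal} we prove Theorem~\ref{thmc} and Corollary~\ref{cord}. Section~\ref{sec_tree} contains the argument with trees. Theorems~\ref{thma} and~\ref{thmb} are proved in Section~\ref{sec_finish}.

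\section{Background}\label{sec_bkgd}

\subsection{The orbit space}

Put $G=\pi_1(M)$. The space $\orb$ of orbits in $\wt M$ is a plane, and the projection $\pi\colon\wt M\to\orb$ is a principal $\R$-bundle \cite{FM01}. In particular $M$ is irreducible and aspherical. We orient $\orb$ so that $\pi$ preserves the orientation of positively transverse disks. The stable and unstable foliations descend to $\orb$. Each leaf is properly embedded and has at most one singular point, and a stable leaf meets an unstable leaf at most once.

A \textbf{line} or \textbf{ray} is a properly embedded copy of $\R$ or $[0,\infty)$ in a leaf. A \textbf{half-plane} is a component of the complement of a line. A \textbf{quadrant} at a periodic point $x$ is a component of the complement of the two leaves through $x$.

A \textbf{lozenge} with \textbf{corners} $x,y$ is an open product region bounded by two rays at $x$ and two rays at $y$ that make perfect fits in pairs. It contains no singular point. Our corners will be periodic. The lozenge is then the intersection of quadrants $Q_x$ and $Q_y$ satisfying $\orb-Q_y\subset Q_x$, and it is determined by $Q_x$. A \textbf{string} is a sequence of distinct lozenges, the $i$th having corners $x_{i-1}$ and $x_i$.

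We use the following standard facts, for flows other than Anosov suspensions. A general reference is \cite{BM25}.

\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} There is a compactification of $\orb$ to a closed disk $\orb\cup\del\orb$, on which $G$ acts preserving orientation. Every ray has an endpoint in $\del\orb$, these endpoints are dense, and distinct rays from one point have distinct endpoints. Two rays with the same endpoint are related by a finite sequence of perfect fits, so an element preserving one of them preserves the leaf of the other \cite{Fen12}.
\item\label{O2} Point stabilizers are trivial or infinite cyclic, and a leaf has at most one periodic point. If $g\ne1$ preserves a leaf then it fixes a point $x$ on it. If $g$ also preserves the rays at $x$, it expands those of one foliation and contracts those of the other.
\item\label{O3} If $g\neq1$ fixes two points and their rays, the points are joined by a finite string of $g$-invariant lozenges. In each lozenge, $g$ represents a positive multiple of the orbit at one corner and a negative multiple of the orbit at the other \cite{Fen99}.
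\item\label{O4} If $g\ne1$ fixes a point and its rays, then its fixed set in $\del\orb$ is the closure of the set of endpoints of rays based at fixed points of $g$ \cite{BFM,BBM}.
\item\label{O5} Let $D_1\subset D_2\subset\cdots$ be half-planes bounded by lines in distinct leaves of one foliation. The frontier of $\bigcup D_n$ is either a finite union of lines or a boundary family of a unique \emph{scalloped region} \cite{Fen98,BFM,BBM}.

A scalloped region has four vertices, which divide $\del\orb$ into four open arcs, and four boundary families, one \textbf{tiling} each arc. This means that the family consists of lines $L_j$, $j\in\Z$, of one foliation, where $L_j$ joins $\omega_j$ to $\omega_{j+1}$ and the $\omega_j$ run monotonically through the arc from one end to the other. Each $\omega_j$ is also an endpoint of a line of the other foliation, whose second endpoint is in the opposite arc.
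\end{enumerate}

If $g$ fixes a point of $\del\orb$, it fixes every finite $g$-invariant subset of $\del\orb$ pointwise. It therefore preserves the rays at each of its fixed points.

For a half-plane or quadrant $D$, let $\arc(D)$ be the open arc of $\del\orb$ that it spans. Two lines cross exactly when their endpoints are linked. Hence for half-planes, $\arc(D)\subsetneq\arc(D')$ implies $D\subset D'$.

\begin{lemma}[box lemma]\label{lem_box}
Let $D_n$ be half-planes, and suppose that points $z_n\in\ol{D_n}$ converge to $z\in\orb$. Then every neighborhood of $z$ meets a half-plane which is contained in infinitely many $D_n$.
\end{lemma}

\begin{proof}
We may assume that the $D_n$ are all stable. Take a small closed neighborhood $B$ of $z$ made of foliated boxes, with one stable side crossing each unstable ray at $z$. Arrange that these sides lie in nonsingular leaves, and let $E_1,\dots,E_k$ be the half-planes beyond those leaves. For large $n$, $D_n$ meets $\intr(B)$. If $\del D_n$ meets $\intr(B)$, it separates two of the $E_i$. Otherwise $\intr(B)\subset D_n$, and $\del D_n$ meets at most one $\ol{E_i}$. In both cases $D_n$ contains some $E_i$.
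\end{proof}

\subsection{The Euler class}\label{sec_euler}

The map $\pi$ defines a section of the plane bundle $(\wt M\times\orb)/G\to M$, and near this section the bundle is the normal bundle of $\phi$. The stable line field shows that its real Euler class is dual to $e_\phi$. By \ref{O1}, for any map $f\colon S\to M$ the induced action of $\pi_1(S)$ on $\del\orb$ has Euler number $\langle e_\phi,f_*[S]\rangle$. The inequality $\chi(S)\le\langle e_\phi,f_*[S]\rangle$ is thus an instance of the Milnor--Wood inequality \cite{Woo71}. It shows that every component of an extremal surface is extremal. With the same conventions, the Fuchsian action of $\pi_1(S)$ on $S^1=\del\HH^2$ has Euler number $\chi(S)$.

\begin{theorem}[Matsumoto \cite{Mat87}]\label{thm_mat}
Let $S$ be a closed, connected, oriented hyperbolic surface. If $\pi_1(S)$ acts on an oriented circle $X$ by orientation-preserving homeomorphisms with Euler number $\chi(S)$, then there is a continuous, monotone, equivariant map $X\to S^1$ of degree one.
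\end{theorem}

\subsection{Veering triangulations}

Let $\phi$ be transitive. A finite set $\kappa$ of closed orbits \textbf{kills perfect fits} if the interior of every perfect fit rectangle in $\orb$, and hence every lozenge, contains a lift of an orbit of $\kappa$. Such sets exist and can be enlarged at will. We always take $\kappa$ to be nonempty and to contain the singular orbits. The Agol--Gu\'eritaud construction then gives a veering triangulation $\tau$ of $\mr M$, and the meridian of each component, or \textbf{tube}, of $U$ has as many prongs as its core. See \cite{LMTb,LMTc}.

The \textbf{dual graph} $\Gamma$ has a vertex in each tetrahedron and an edge through each face, directed by the coorientation. A \textbf{prong curve} of an orbit in $\kappa$ is a closed curve in a local stable half-leaf which runs parallel to the orbit, in the same direction. We need three facts.

\begin{enumerate}[label=(V\arabic*)]
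\item\label{V1} $\Gamma$ is strongly connected \cite[Lemma 5.8]{LMTa}. Hence the directed loops at any vertex generate $\pi_1(\mr M)$.
\item\label{V2} Each directed cycle of $\Gamma$ has a positive multiple which is homotopic in $M-\kappa$ to a positive multiple of a closed orbit or of a prong curve \cite{LMTb}.
\item\label{V3} The train track $\hbs\cap\del\mr M$ divides each boundary torus into annuli called ladders, alternately upward and downward. Their boundary curves are the ladderpoles, and the branches crossing them are the rungs. The core of a ladder is homotopic to a prong curve and follows a directed cycle of $\Gamma$. Each face of $\tau$ contributes exactly one rung of an upward ladder \cite[\S3]{Lan22}, \cite{LMTb}.
\end{enumerate}

\begin{definition}
A closed, embedded, oriented surface $S$ is \textbf{carried with signs} by $\hbs$ if $S\cap\mr M$ lies in a standard neighborhood of $\hbs$, transverse to its vertical foliation, and each component of $S\cap U$ is a meridional disk or an annulus with boundary of ladderpole slope. The closures of the components left after deleting these annuli are the \textbf{parts} of $S$. A part is \textbf{positive} or \textbf{negative} according to whether its coorientation agrees with that of $\hbs$. The union of the negative parts is $\Neg(S)$, and $S$ is \textbf{carried} if $\Neg(S)=\varnothing$.
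\end{definition}

The next lemma is the index count of \cite[\S5]{Lan22}, with signs.

\begin{lemma}\label{lem_index}
If $S$ is carried with signs, then every part has nonpositive Euler characteristic, and
\[
\langle e_\phi,[S]\rangle=\chi(S)-2\chi(\Neg(S)).
\]
\end{lemma}

\begin{proof}
A closed curve carried by $\hbs\cap\del\mr M$ meets the core of a ladder once for each rung of that ladder it traverses, always with the same sign. So carried curves are essential, those of ladderpole slope traverse no rungs, and a meridian with $p$ prongs traverses $p$ rungs of upward ladders. Suppose the disks of a part have $p_1,\dots,p_k$ prongs. By \ref{V3}, its intersection with $\mr M$ consists of $\sum p_i$ truncated ideal triangles. Its Euler characteristic is therefore $\sum(1-p_i/2)\le0$. Each disk contributes $\pm(1-p_i/2)$ to $\langle e_\phi,[S]\rangle$ according to its sign, and the annuli contribute nothing.
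\end{proof}

\subsection{The dual tree}\label{sec_dualtree}

Let $S$ be incompressible, and let $T$ be the tree dual to its preimage in $\wt M$. The coorientation of $S$ directs the edges of $T$ invariantly. For $g\in G$, let $\|g\|$ be its translation length, and let $C(g)$ be its axis if $\|g\|>0$ and its fixed subtree otherwise. In the latter case $g$ is \textbf{elliptic}. We recall \cite[\S1]{CM87} that
\begin{equation}\label{eq_serre}
C(g)\cap C(g')=\varnothing\quad\Longrightarrow\quad\|gg'\|>\|g\|+\|g'\|.
\end{equation}
Let $n_-(g)$ be the number of edges traversed backwards in a fundamental domain of the axis, with $n_-(g)=0$ for elliptic $g$. This is the least number of negative intersections with $S$ of a loop in the free homotopy class of $g$. Thus a loop $\gamma$ crosses $S$ negatively exactly when $n_-(\gamma)>0$, and
\begin{equation}\label{eq_length}
\|\gamma\|=\langle\gamma,[S]\rangle+2n_-(\gamma).
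\end{equation}

\section{The circle at infinity of an extremal surface}\label{sec_circle}

In this section and the next, $\phi$ is any pseudo-Anosov flow, $S$ is a closed connected oriented hyperbolic surface, and $f\colon S\to M$ is extremal. Then $e_\phi\ne0$, so $\phi$ has singular orbits. The group $H=\pi_1(S)$ acts on $\orb$ through $f_*$, and Theorem~\ref{thm_mat} gives an $H$-equivariant monotone map
\[
m\colon\del\orb\to S^1=\del\HH^2.
\]
In particular $f_*$ is injective, and we regard $H$ as a subgroup of $G$.

\subsection{Uncrossed geodesics}

The \textbf{sides} of a geodesic $\zeta\subset\HH^2$ are the preimages under $m$ of the two components of $S^1-\del\zeta$. They are open arcs of $\del\orb$. A line \textbf{crosses} $\zeta$ if it has an endpoint in each side, and $\zeta$ is \textbf{uncrossed} if no line crosses it.

Let $I$ be a side of an uncrossed geodesic $\zeta$. An \textbf{exit} of $I$ is a line with exactly one endpoint in $I$. We call this endpoint \textbf{inner} and the other \textbf{outer}; the outer endpoint is sent by $m$ into $\del\zeta$. When the endpoints of a line $\ell$ have distinct images under $m$, we write $\ell^*$ for the geodesic joining those images.

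\begin{lemma}\label{lem_uncrossed}
Let $\zeta$ be an uncrossed geodesic.
\begin{enumerate}[label=(\alph*)]
\item Each side of $\zeta$ has an exit.
\item If $\zeta$ projects into a minimal set of the geodesic flow of $S$, then $\zeta$ is the axis of an element of $H$.
\item If $\zeta$ is an axis, then it meets no other uncrossed geodesic.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two lines are joined by a finite sequence of lines in which consecutive terms have linked endpoints. Indeed, this holds for lines meeting a common foliated box, and the nonsingular part of $\orb$ is connected. Let $I,I'$ be the sides of $\zeta$. Choose such a sequence $\ell_1,\dots,\ell_k$ in which $\ell_1$ has an endpoint in $I$ and $\ell_k$ has an endpoint in $I'$. If both endpoints of $\ell_j$ are in $I$, then $j<k$ and $\ell_{j+1}$ has an endpoint in $I$. So the last $\ell_j$ with an endpoint in $I$ is an exit. This proves (a).

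Let $Z\subset S^1$ be the finite set of images of endpoints of the $\ell_j$. The same sequence works for every uncrossed geodesic near $\zeta$, so every such geodesic has an endpoint in $Z$. In the situation of (b) there are distinct $h_n\in H$ with $h_n\zeta\to\zeta$. Two of them must send the same endpoint of $\zeta$ to the same point of $Z$. That endpoint is then fixed by a nontrivial element of $H$, so $\zeta$ is asymptotic to an axis. By minimality it equals this axis.

For (c), let $h$ generate the stabilizer of $\zeta$ and let $\ell$ be an exit. Then $h^k\ell^*\to\zeta$ as $k$ tends to one of $\pm\infty$. So any geodesic meeting $\zeta$ transversely is crossed by some $h^k\ell$.
\end{proof}

Let $\A$ be the set of uncrossed axes. By (c), it is the set of lifts of finitely many disjoint simple closed geodesics in $S$. It may be empty.

\begin{lemma}[small half-planes]\label{lem_small}
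Suppose $\xi\in S^1$ is not an endpoint of a member of $\A$. Then there are half-planes $D_n$ such that the sets $m(\arc(D_n))$ form a neighborhood basis of $\xi$.
\end{lemma}

\begin{proof}
Fix $y\in\HH^2$. It suffices to find a line $\ell$ and elements $g_n\in H$ such that $\ell^*$ separates $g_n\xi$ from $g_ny$ and $d(g_ny,\ell^*)\to\infty$. The lines $g_n^{-1}\ell$ then bound the required half-planes.

The geodesic ray from $y$ to $\xi$ accumulates on a minimal set of the geodesic flow. So there are $g_n\in H$ and a geodesic $\zeta$ projecting into that set, with endpoints $\zeta^\pm$, such that $g_ny\to\zeta^-$ and $g_n\xi\to\zeta^+$. If some line crosses $\zeta$ we are done. Otherwise $\zeta\in\A$ by Lemma~\ref{lem_uncrossed}; let $\langle h\rangle$ be its stabilizer.

No coset $\langle h\rangle g$ contains infinitely many $g_n$, since that would force $g\xi=\zeta^+$. As $\A$ is locally finite, $d(g_ny,\zeta)\to\infty$. On the other hand, the distance from $\zeta$ to the ray from $g_ny$ to $g_n\xi$ tends to $0$. Both properties survive multiplying the $g_n$ on the left by powers of $h$. We may therefore assume that $g_ny$ converges to a point $\theta$ in a component $J$ of $S^1-\del\zeta$. The points $g_n\xi$ then have no accumulation point in $J$, and they do not lie in $\del\zeta$.

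Let $\ell$ be an exit of $m^{-1}(J)$. Choose two $\langle h\rangle$-translates of $\ell^*$ whose endpoints in $J$ lie on either side of $\theta$. They share their other endpoint, which is in $\del\zeta$. For each large $n$, one of the two separates $g_n\xi$ from $g_ny$, and its distance from $g_ny$ tends to infinity.
\end{proof}

\subsection{The quadrant lemma}

Fix $c\in\A$, with sides $I,I'$ and stabilizer $\langle h\rangle$. Then $I$ is a component of the complement of the fixed set of $h$ in $\del\orb$. We will show that it is spanned by a quadrant.

For an exit $\ell$ of $I$, let $D(\ell)$ be the half-plane bounded by $\ell$ whose arc misses $I'$. The lines $h^k\ell$ lie in distinct leaves, since a leaf has finitely many endpoints and $h$ has no periodic points in $I$. Replace $h$ by its inverse, if necessary, so that the outer endpoint of $\ell$ maps to the repelling point of $h$. Then the half-planes $h^kD(\ell)$ increase with $k$. Their union $\Omega(\ell)$ is $h$-invariant. By Lemma~\ref{lem_small} it misses some half-plane with arc in $I'$, so its frontier separates $\orb$.

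\begin{lemma}\label{lem_interleave}
A stable exit and an unstable exit of $I$ cannot have the same outer endpoint.
\end{lemma}

\begin{proof}
Suppose that $\ell$ and $\ell'$ are exits of different foliations with the same outer endpoint. They are disjoint by \ref{O1}, so we may assume $D(\ell)\subset D(\ell')$. For large $k$, the arc of $h^kD(\ell)$ properly contains the arc of $D(\ell')$. Hence $\Omega(\ell)=\Omega(\ell')$. Choose a foliated box around a nonsingular frontier point of this set. For all large $k$, both $h^k\ell$ and $h^k\ell'$ pass through the box, and so they intersect. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem_scallop}
The arc $I$ is not tiled by a boundary family of a scalloped region.
\end{lemma}

\begin{proof}
Suppose it is, and use the notation of \ref{O5}. Let $\eta=m(\omega_0)$, and let $j$ be the least index with $m(\omega_j)=\eta$. Let $L'$ be the line of the other foliation joining $\omega_j$ to the opposite arc. Then $L_{j-1}$ and $L'$ both end at $\omega_j$, and neither of their other endpoints maps to $\eta$.

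If $\eta$ is not an endpoint of a member of $\A$, Lemma~\ref{lem_small} gives infinitely many lines crossing both $L_{j-1}$ and $L'$. One of these lies in neither of their leaves, and it would have to be both stable and unstable.

So $\eta$ is an endpoint of some $c'\in\A$, whose other endpoint is also in $m(I)$. After reversing the indexing at the outset if necessary, that endpoint lies between $\eta$ and $\lim_{i\to+\infty}m(\omega_i)$. Then $L_{j-1}$ and $L'$ are exits of the same side of $c'$, with common outer endpoint $\omega_j$. This contradicts Lemma~\ref{lem_interleave} for $c'$.
\end{proof}

\begin{lemma}[quadrant lemma]\label{lem_quadrant}
There is a quadrant $Q$ at a fixed point of $h$ with $\arc(Q)=I$. Moreover, $Q$ contains no fixed point of $h$, every ray contained in $Q$ ends in $I$, and the arc of every half-plane meeting $Q$ meets $I$.
\end{lemma}

\begin{proof}
We first find a fixed point. Let $\ell$ be an exit, and apply \ref{O5} to $\Omega(\ell)$. If its frontier consists of finitely many lines, then $h$ fixes their endpoints and so preserves each of them. Otherwise $h$ preserves a scalloped region and fixes its vertices. If $h$ translated all four boundary families, its only fixed points in $\del\orb$ would be the vertices, and $I$ would be tiled. By Lemma~\ref{lem_scallop}, $h$ therefore preserves a line in this case too. By \ref{O2}, it fixes a point $x_0$.

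Given a fixed point $x_n$, let $Q_n$ be the quadrant at $x_n$ whose arc contains $I$. Suppose $\arc(Q_n)\ne I$. Then $\arc(Q_n)$ contains a fixed point of $h$. By \ref{O4}, it contains the endpoint of a ray based at a fixed point $y$. Invariant leaves can meet only at their fixed points, so $y\in Q_n$. The string from $x_n$ to $y$ therefore begins with a lozenge in $Q_n$. Let $x_{n+1}$ be its other corner. Then $\ol{Q_{n+1}}\subset Q_n$.

Suppose this process never stops. Since the strings in \ref{O3} are finite, no fixed point lies in every $Q_n$. The argument just given then shows that $\bigcap\ol{\arc(Q_n)}=\ol I$. The boundaries $\del Q_n$, $n\ge 1$, separate $x_0$ from a fixed half-plane with arc in $I$, so they all meet one compact path. Hence there is a subsequence of invariant lines through the $x_n$, all in one foliation, which bound increasing half-planes whose union has nonempty frontier. This frontier is $h$-invariant and has its endpoints in $\ol I$. None of its lines is $h$-invariant, because by \ref{O2} invariant leaves do not accumulate on an invariant line. So by \ref{O5} it is a boundary family translated by $h$, and it tiles $I$. This contradicts Lemma~\ref{lem_scallop}. Thus some $Q=Q_n$ has arc $I$.

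A fixed point in $Q$ would have at least four rays in $Q$, with distinct fixed endpoints in $\ol I$. This is impossible. By \ref{O1}, a ray in $Q$ ending in $\del I$ would lie in an invariant leaf, whose fixed point would be in $Q$. So every ray in $Q$ ends in $I$. Finally, a line meeting $Q$ meets $\del Q$ at most once, so it has an endpoint in $I$. A half-plane meeting $Q$ is either bounded by such a line or contains $Q$, and the last claim follows.
\end{proof}

We choose these quadrants $H$-equivariantly, for all sides of all members of $\A$.

\section{Normal position}\label{sec_normal}

\subsection{A disk for each complementary region}

Let $P$ be a component of $\HH^2-\bigcup\A$, with stabilizer $H_P$. Let $\Lambda$ be the set of ideal points of $P$ that are not endpoints of boundary geodesics of $P$. It is dense in the limit set of $H_P$ and has no isolated points. Lemma~\ref{lem_small} applies to each point of $\Lambda$.

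We define closed subsets of $\orb$ called \textbf{pockets}, each with a \textbf{base} in $S^1$.
\begin{itemize}
\item Let $c$ be a boundary geodesic of $P$. Let $I_c$ be its side facing $P$, and let $Q_c$ be the corresponding quadrant, at the point $x_c$. Put $\Pi_c=\orb-Q_c$, with base $S^1-m(I_c)$. A quadrant is the intersection of two half-planes. So $\Pi_c$ is the union of the closures of two half-planes whose arcs map into the base.
\item Let $\xi\in\Lambda$. Choose $D_n$ as in Lemma~\ref{lem_small}, bounded by lines in distinct leaves of one foliation, with $\ol{D_{n+1}}\subset D_n$. Put $\Pi_\xi=\bigcap D_n$, with base $\{\xi\}$. This set may be empty. It does not depend on the choices, since half-planes with properly nested arcs are nested.
\end{itemize}
Let $V_P$ be the complement of the union of the pockets. It is $H_P$-invariant.

\begin{lemma}\label{lem_disk}
The pockets are pairwise disjoint and form a locally finite family, and $V_P$ is an open disk.
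\end{lemma}

\begin{proof}
The bases are disjoint. A pocket $\Pi_\xi$ lies in open half-planes whose arcs map arbitrarily close to $\xi$, so it misses every other pocket. For $c\ne c'$, the open half-planes making up $\Pi_c$ and $\Pi_{c'}$ are disjoint, and their boundary lines have distinct endpoints. These lines can therefore touch only at a singular point, which by \ref{O2} would equal both $x_c$ and $x_{c'}$. But the stabilizers of $c$ and $c'$ do not lie in a common cyclic group.

Suppose points $z_n$ of distinct pockets converge in $\orb$. After passing to a subsequence, the bases converge to a point $\xi$ contained in none of them. We can then choose half-planes $D_n$ with $z_n\in\ol{D_n}$ such that the sets $m(\arc(D_n))$ converge to $\xi$ and do not contain it. No half-plane lies in infinitely many of these $D_n$, contrary to Lemma~\ref{lem_box}. So the family is locally finite. It follows that $V_P$ is open, and it is nonempty because $\orb$ is connected.

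The complement of each pocket is a quadrant or an increasing union of half-planes, so it is acyclic. By Alexander duality, for $i=0,1$,
\[
\wt H_i(V_P)\cong\bigoplus_\Pi\check H_c^{1-i}(\Pi)\cong\bigoplus_\Pi\wt H_i(\orb-\Pi)=0.
\]
A nonempty acyclic open subset of the plane is a disk.
\end{proof}

Define the \textbf{trace} of a half-plane by $\tr(D)=\Lambda\cap\intr(m(\arc(D)))$. We say that half-planes $D_n$ \textbf{shrink to} $\xi\in S^1$ if their traces eventually lie in every neighborhood of $\xi$.

\begin{lemma}\label{lem_shrink}
If $D_n$ shrinks to a point, then $\ol{D_n}$ eventually misses any given compact subset of $V_P$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem_box} gives a half-plane $D$ which meets $V_P$ and whose trace has at most one point. Traces are open in $\Lambda$, so $\tr(D)=\varnothing$. Hence $m(\arc(D))$ lies in the base of a single pocket. If that pocket is $\Pi_\xi$, then $D\subset\Pi_\xi$ by definition. If it is $\Pi_c$, then $D\subset\Pi_c$ by Lemma~\ref{lem_quadrant}. In both cases $D$ misses $V_P$, a contradiction.
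\end{proof}

\begin{lemma}\label{lem_proper}
Let $y\in P$ and $z\in V_P$, and suppose that $g_n\in H_P$ satisfy $g_ny\to\xi\in S^1$. After passing to a subsequence, there is a half-plane $D$ containing $z$, bounded by a line in a leaf missing $z$, such that $g_nD$ shrinks to $\xi$. Consequently $H_P$ acts freely and properly discontinuously on $V_P$.
\end{lemma}

\begin{proof}
Pass to a subsequence so that $g_n\to\xi$ uniformly on compact subsets of $S^1-\{\eta\}$, where $\eta$ is an ideal point of $P$. There are half-planes $E_k$, bounded by lines in distinct leaves, which shrink to $\eta$ and are such that $\eta$ is not in the closure of the trace of $\orb-\ol{E_k}$. For $\eta\in\Lambda$ this follows from Lemma~\ref{lem_small}. If $\eta$ is an endpoint of a boundary geodesic $c$, use translates of an exit of $I_c$ whose inner endpoints map to points approaching $\eta$.

By Lemma~\ref{lem_shrink}, $z\notin\ol{E_k}$ for large $k$, and we take $D=\orb-\ol{E_k}$ for a suitable such $k$. Then $g_nD$ shrinks to $\xi$. By Lemma~\ref{lem_shrink} again, the images under $g_n$ of a neighborhood of $z$ leave every compact subset of $V_P$. So the action is properly discontinuous. It is free because $H_P$ is torsion free.
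\end{proof}

\begin{lemma}\label{lem_piece}
There is an orientation-preserving, $H_P$-equivariant homeomorphism $u_P\colon P\to V_P$. It extends continuously to each boundary geodesic $c$ of $P$, with constant value $x_c$.
\end{lemma}

\begin{proof}
The quotient $\Sigma=V_P/H_P$ is an oriented surface with fundamental group $H_P$. If $P=\HH^2$, then $\Sigma$ is closed, and there is an equivariant homeomorphism $\HH^2\to V_P$. Viewing it as a section of $(\HH^2\times\orb)/H$, we see that this bundle has Euler number $\chi(S)$ or $-\chi(S)$, according as the map preserves or reverses orientation. Since $f$ is extremal, it preserves orientation.

Now suppose $P$ has a boundary geodesic $c$, with stabilizer $\langle h\rangle$. Let $p,q$ be the endpoints of $I_c$, where $h$ moves points of $I_c$ toward $q$. Let $r_p,r_q$ be the rays of $\del Q_c$ ending at $p,q$. By Lemma~\ref{lem_quadrant}, a line crossing the interior of either ray is an exit of $I_c$. Its inner endpoint is moved toward $q$ by $h$, so $h$ expands $r_q$ and contracts $r_p$.

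Parametrize $r_q$ by $a\geq0$ and $r_p$ by $b\ge0$ so that $h$ acts by $a\mapsto2a$ and $b\mapsto b/2$. Give coordinates $(a,b)$ to the point of $Q_c$, if there is one, whose leaves cross the two rays at these parameters. By Lemma~\ref{lem_disk}, a neighborhood of $x_c$ meets no pocket other than $\Pi_c$. Translate a small box at $x_c$ by powers of $h$ and rescale the parameters. This gives an $h$-invariant collar
\[
N=\{(a,b)\mid0<ab\le1\}\subset V_P.
\]

We claim that $N/\langle h\rangle\to\Sigma$ is proper. Let $K\subset V_P$ be compact. The lines crossing $r_q$ at $a\to0$ cut off half-planes containing $r_p$ which shrink to $m(p)$, and similarly with $p,q$ exchanged. By Lemma~\ref{lem_shrink}, $ab$ is bounded away from $0$ on $K\cap N$. So it suffices to show that $gK$ meets $N$ for only finitely many cosets $\langle h\rangle g$ in $H_P$.

Suppose instead that $g_nz_n\in N$, where $z_n\to z\in K$ and the cosets are distinct. After multiplying by powers of $h$ and passing to a subsequence, $g_ny\to\xi\notin\del c$ for a fixed $y\in P$. Take $D$ as in Lemma~\ref{lem_proper}. For large $n$, $D$ contains an entire leaf through $z_n$, so $g_nD$ contains an exit of $I_c$. Its trace then accumulates at an endpoint of $c$. This is impossible, since $g_nD$ shrinks to $\xi$. The claim follows.

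The surface $\Sigma$ has finite type. So the proper local homeomorphism $N/\langle h\rangle\to\Sigma$ is a finite covering over a small neighborhood of one end of $\Sigma$. The degree is one, since $h$ is not a proper power. Thus the isomorphism $\pi_1(P/H_P)\to\pi_1(\Sigma)$ takes peripheral classes to peripheral classes. By Nielsen's theorem it is induced by a homeomorphism \cite[Theorem 13.1]{Hem76}, and we let $u_P$ be the equivariant lift.

Choose collar coordinates $(s,t)$ in $\ol P$ along $c=\{t=0\}$ with $h(s,t)=(s+1,t)$. After an isotopy near the ends, we have
\begin{equation}\label{eq_model}
u_P(s,t)=(t2^s,t2^{-s})
\end{equation}
for small $t$. This gives the continuous extension. Finally, orient $\del Q_c$ from $p$ to $q$, and orient $c$ from $m(p)$ to $m(q)$. Since $m$ has degree one, $Q_c$ lies on the same hand of $\del Q_c$ as $P$ does of $c$. So \eqref{eq_model} preserves orientation.
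\end{proof}

\subsection{Assembling the surface}

\begin{definition}\label{def_normal}
Let $F$ be a closed, connected, oriented surface of positive genus. A $\pi_1$-injective map $f\colon F\to M$ is in \textbf{normal position} if there is a finite union $\Delta\subset F$ of disjoint essential simple closed curves such that $u=\pi\circ\wt f\colon\wt F\to\orb$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $u$ is constant on each component of the preimage $\wt\Delta$ of $\Delta$.
\item $u$ is injective on $\wt F-\wt\Delta$, and the image of this set misses $u(\wt\Delta)$.
\item Each lift of an annular component of $F-\Delta$ is mapped onto a lozenge.
\item $u$ preserves orientation on the lifts of all other components.
\end{enumerate}
The components of $\wt F-\wt\Delta$ are called \textbf{pieces}. An annular component of $F-\Delta$ is \textbf{reversed} if $u$ reverses orientation on its lifts.
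\end{definition}

\begin{proof}[Proof of Theorem~\ref{thmc}]
Suppose $f$ is extremal, and choose the maps $u_P$ of Lemma~\ref{lem_piece} $H$-equivariantly. Let $c\in\A$ have stabilizer $\langle h\rangle$. Its two sides give quadrants at fixed points $x,x'$ of $h$. By \ref{O3}, these points are joined by a string of $k\ge0$ invariant lozenges, with $k=0$ when $x=x'$. Cut $\HH^2$ along $c$ and insert $k$ parallel strips. Each lozenge has coordinates $(a,b)\in(0,\infty)^2$ in which $h(a,b)=(2a,b/2)$. Formula \eqref{eq_model}, with $t\in[0,\infty]$, maps an open strip homeomorphically onto the lozenge and sends its two boundary lines to the corners.

Doing this equivariantly amounts to inserting annuli into $S$. We obtain a curve system $\Delta\subset S$ and a continuous equivariant map $u\colon\wt S\to\orb$ satisfying (i), (iii) and (iv), which is injective on each piece.

To prove (ii), let $e$ be a component of $\wt\Delta$ and $Y$ an adjacent piece. Let $Q(e,Y)$ be the quadrant at $u(e)$ containing $u(Y)$. The two pieces adjacent to $e$ give different quadrants. Indeed, the two sides of $c$ are different arcs, the lozenges in a string are distinct, and the quadrants of Lemma~\ref{lem_quadrant} contain no fixed point of $h$. If $e'$ is another boundary line of $Y$, then
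\[
\orb-Q(e',Y)\subset Q(e,Y),
\]
by Lemma~\ref{lem_disk} or by the description of lozenges. By induction, $u$ maps the entire component of $\wt S-e$ containing $Y$ into $Q(e,Y)$. Distinct quadrants at $u(e)$ are disjoint and do not contain $u(e)$, so (ii) follows.

The pullback of $\pi$ under $u$ descends to a principal $\R$-bundle over $S$. A section of it is a map $S\to M$ in normal position which induces $f_*$. Since $M$ is aspherical, this map is homotopic to $f$.

Conversely, suppose $f$ is in normal position. Choose a vector field on $S$ which is transverse to $\Delta$, has nondegenerate zeros, and has no zeros in the annular components of $S-\Delta$. Let $\psi$ be its flow for a short time, lifted to $\wt S$. Then $u$ and $u\circ\psi$ define two sections of $(\wt S\times\orb)/\pi_1(S)$. By (ii) they agree only at the zeros of the vector field. By (iv), each zero contributes its index to their intersection number. So the bundle has Euler number $\chi(S)$, and $f$ is extremal.
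\end{proof}

The case of tori is due to Barbot and Fenley. We record it in our terms.

\begin{lemma}\label{lem_tori}
Let $\phi$ be any pseudo-Anosov flow other than an Anosov suspension. Every $\pi_1$-injective map of a torus into $M$ is homotopic to a map in normal position.
\end{lemma}

\begin{proof}
By \cite[\S5]{BF13}, any subgroup of $G$ isomorphic to $\Z^2$ preserves a chain of lozenges. The chain is a tree whose vertices are corners and whose edges are lozenges, and it has cyclic vertex stabilizers. So the subgroup acts by translations on a bi-infinite string, with infinite cyclic kernel. Now construct $u$ from strips, and lift it, exactly as above.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cord}]
The complement in $\del\orb$ of the interiors of the fibers of $m$ is the unique minimal set of $H$. Since $H$ is normal in $G$, this set is $G$-invariant. For a flow with singular orbits, $G$ acts minimally on $\del\orb$ \cite{BBM}. Hence $m$ is a homeomorphism.

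Nontrivial elements of $H$ then have only two fixed points in $\del\orb$, so $\A=\varnothing$ by Lemma~\ref{lem_quadrant}. A nonempty pocket $\Pi_\xi$ would have a frontier line with both endpoints in $m^{-1}(\xi)$, so all pockets are empty. Thus $u\colon\wt S\to\orb$ is an orientation-preserving homeomorphism. It follows that in the infinite cyclic cover $\wt M/H$, every orbit runs from the negative end to the positive end. By \cite{Fri82}, $\phi$ has a cross section homologous to $S$, and homologous fibers are isotopic \cite{Thu86}.
\end{proof}

\section{From translation lengths to carried surfaces}\label{sec_tree}

In this section $\phi$ is transitive, $\tau$ is a veering triangulation of $\phi$, and $S$ is a nonempty incompressible surface with dual tree $T$. We do not assume that $S$ is extremal. The group $\mr G=\pi_1(\mr M)$ acts on $T$ through $G$. Call $S$ \textbf{linear} for $\tau$ if there is a homomorphism $\lambda\colon\mr G\to\R$ such that $\|\gamma\|=\lambda(\gamma)$ for every directed cycle $\gamma$ of $\Gamma$.

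Let $\wt\Gamma$ be the preimage of $\Gamma$ in the universal cover of $\mr M$. For vertices of $\wt\Gamma$, write $w\le w'$ if there is a directed path, possibly trivial, from $w$ to $w'$.

\begin{lemma}[straightening lemma]\label{lem_straight}
If $S$ is linear for $\tau$, there is an equivariant map $F$ from the vertices of $\wt\Gamma$ to the vertices of $T$ with the following property. For every directed path $w_0,\dots,w_n$, the points $F(w_0),\dots,F(w_n)$ lie in this order on a geodesic, with repetitions allowed.
\end{lemma}

\begin{proof}
Fix a vertex $v$, and let $W$ be the semigroup $\{g\in\mr G\mid v\le gv\}$. Translation length is additive on $W$. By \eqref{eq_serre}, the subtrees $C(g)$ with $g\in W$ meet pairwise. Hence they have a common vertex or a common end.

Suppose they have a common end. It is fixed by $W$, and so by $G$, by \ref{V1}. Then each vertex stabilizer fixes an adjacent edge, so each component of $M$ cut along $S$ is a product \cite[Theorem 10.2]{Hem76}. Thus $T$ is a line on which $G$ acts by translations, and $C(g)=T$ for every $g$. In all cases, therefore, there is a vertex $z\in\bigcap_{g\in W}C(g)$.

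On the orbit $\mr Gv$ define $F(gv)=gz$ and $\lambda(gv)=\lambda(g)$. By the choice of $z$,
\begin{equation}\label{eq_additive}
d(Fa,Fb)=\lambda(b)-\lambda(a)\qquad\text{for }a\le b\text{ in }\mr Gv.
\end{equation}
Now let $w$ be any vertex. Consider the segments $[Fa,Fb]$, where $a\le w\le b$ and $a,b\in\mr Gv$. Such pairs exist by \ref{V1}. For any two of them, \eqref{eq_additive} gives
\[
d(Fa,Fb)+d(Fa',Fb')=d(Fa,Fb')+d(Fa',Fb).
\]
If the two segments were disjoint, the right side would exceed the left by twice the distance between them. So the segments meet pairwise, and their intersection $J(w)$ is a nonempty segment.

For $t\in J(w)$, the number $\lambda(a)+d(Fa,t)=\lambda(b)-d(t,Fb)$ depends on neither $a$ nor $b$. Let $F(w)$ be the endpoint of $J(w)$ at which it is least. This extends $F$ equivariantly.

Suppose $a\le w\le w'\le b$ with $a,b\in\mr Gv$. Both $F(w)$ and $F(w')$ lie on $[Fa,Fb]$, and it remains to show that $F(w')$ does not come strictly first. Suppose it does. Let $a'\le w\le b'$ in $\mr Gv$. Both points lie on $[Fa',Fb]$, with $F(w')$ farther from $Fb$. Hence
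\[
F(w')\in[Fa',F(w)]\subset[Fa',Fb'].
\]
So $F(w')\in J(w)$, contradicting the choice of $F(w)$.
\end{proof}

\begin{theorem}\label{thm_linear}
Suppose $S$ is linear for $\tau$ and no singular orbit crosses $S$ negatively. Then $S$ is extremal, and up to isotopy it is carried with signs by $\hbs$ with $\chi(\Neg(S))=0$. If no directed cycle of $\Gamma$ crosses $S$ negatively, we can arrange that $\Neg(S)=\varnothing$.
\end{theorem}

\begin{proof}
Let $\wt U$ be the preimage of $U$ in $\wt M$. The kernel of $\mr G\to G$ acts trivially on $T$. So the map $F$ of Lemma~\ref{lem_straight} labels the tetrahedra of $\wt M-\intr(\wt U)$ by vertices of $T$, $G$-equivariantly.

\medskip\noindent\textbf{Step 1: a surface in $\mr M$.} Suppose a face leads from the tetrahedron $w$ to the tetrahedron $w'$. Take one parallel copy of the face for each edge of $[F(w),F(w')]$, in order. Label the copy by that edge, and coorient it by the direction of the edge.

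The two sides of an edge of $\tau$ give two directed paths, from the tetrahedron below the edge to the tetrahedron above it. By Lemma~\ref{lem_straight}, they spell out the same geodesic of $T$. So the two stacks of sheets agree in number, labels and coorientations, and we join them in order. The result covers an embedded surface $\mr S\subset\mr M$. The labels define an equivariant map $\Phi\colon\wt M-\intr(\wt U)\to T$ for which the preimage of the edge midpoints is the preimage of $\mr S$.

\medskip\noindent\textbf{Step 2: filling the tubes.} Let $U_0$ be a tube, and let $\langle g\rangle$ be the stabilizer of a lift $D^2\times\R$. The curves of $\mr S\cap\del U_0$ are essential and parallel. If they are meridians, cap them with disks.

Otherwise they lift to finitely many lines in $\del D^2\times\R$. A power of $g$ preserves these lines, so $g$ is elliptic. The directed cycle following the core of a ladder then has translation length $0$, so $F$ is constant on its lifts. Thus $\mr S$ traverses no rungs on $\del U_0$, and the curves have ladderpole slope.

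Read in cyclic order, the lines spell a closed edge path in $T$. Its image is a finite $g$-invariant tree, which contains a vertex $z$ fixed by $g$. Pair each crossing of an edge away from $z$ with the next crossing of the same edge. This pairing is unlinked and $g$-invariant, and no power of $g$ exchanges the two members of a pair. So we can join the paired curves by disjoint annuli in $U_0$.

In both cases $\Phi$ extends over $\wt U$. We obtain a closed oriented surface $S'$, carried with signs, whose lift is the preimage of the midpoints.

\medskip\noindent\textbf{Step 3: comparison with $S$.} Any two equivariant maps $\wt M\to T$ are equivariantly homotopic. Let $S_i$ be a component of $S$, and let $E$ be a corresponding edge of $T$, with stabilizer $H_i$. The sheets labeled $E$ give a closed embedded surface in $\wt M/H_i$, which projects homeomorphically to a union of components of $S'$. By the homotopy, it is homologous in $\wt M/H_i$ to the lift of $S_i$. In particular $[S']=[S]$.

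The lift of $S_i$ generates $H_2(\wt M/H_i;\Z)\cong\Z$. The class of a connected, closed, embedded surface is zero or primitive. So some component $S_i''$ of $S'$ maps with degree one to $S_i$ under the homotopy equivalence $\wt M/H_i\to S_i$. Let $S''=\bigcup S_i''$.

Consider a meridional disk of $S'$ in the tube of a singular orbit. Its boundary meets the core of a ladder. By Lemma~\ref{lem_straight}, a lift of that core runs along the axis of the singular orbit, where all edges point forward. So the disk is positive. By Lemma~\ref{lem_index} and its proof, $\chi(S')=\langle e_\phi,[S]\rangle$ and no component of $S'$ has positive Euler characteristic. Degree one maps do not increase genus, so
\[
\langle e_\phi,[S]\rangle=\chi(S')\le\chi(S'')\le\chi(S)\le\langle e_\phi,[S]\rangle.
\]
Thus $S$ is extremal, and each $S_i''\to S_i$ is a degree one map between surfaces of the same genus, hence a homotopy equivalence. So $S''$ and $S$ are incompressible and componentwise homotopic. By \cite[\S5]{Wal68} they are isotopic as unoriented surfaces, by an isotopy that may permute parallel components. Hence $S$ is carried with signs up to isotopy, and $\chi(\Neg(S))=0$ by Lemma~\ref{lem_index}.

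Finally, suppose no directed cycle crosses $S$ negatively. Every edge of $\Gamma$ lies in a directed cycle, so every sheet of $S'$ is positive, and $S''$ is carried. For the same reason, no nonempty union of components of $S''$ is nulhomologous. Parallel components are therefore coherently oriented, and the isotopy respects orientations.
\end{proof}

\section{Finishing the proof of Theorems~\ref{thma} and~\ref{thmb}}\label{sec_finish}

\subsection{Counting negative crossings}\label{sec_count}

Suppose $\phi$ is not an Anosov suspension, and let $S$ be an extremal incompressible surface. By Theorem~\ref{thmc} and Lemma~\ref{lem_tori}, its inclusion is homotopic to a map $f$ which is in normal position on each component. Let $A\subset S$ be the union of the open reversed annuli.

\begin{lemma}[crossing lemma]\label{lem_crossing}
For every closed orbit $\gamma$,
\[
n_-(\gamma)=\#\bigl(A\cap f^{-1}(\gamma)\bigr).
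\]
\end{lemma}

\begin{proof}
Let $\wt\gamma$ be a lift of $\gamma$, let $x=\pi(\wt\gamma)$, and let $g$ be the generator of its stabilizer which translates forward. Let $E$ be an edge of $T$. It corresponds to a lift $\wt S$ of a component of $S$, with stabilizer $H$ and map $u\colon\wt S\to\orb$. It suffices to show that $g$ has an axis traversing $E$ backwards if and only if $x$ lies in the image under $u$ of a lift of a reversed annulus. The lemma then follows by counting $\langle g\rangle$-orbits of edges.

Suppose a nontrivial power of $g$ lies in $H$. Then $g$ is elliptic. Also $x$ is in the image of no piece, because $u$ is equivariant and is injective on the union of the pieces. So both conditions fail.

Otherwise $x\notin u(\wt\Delta)$, and $\wt\gamma$ projects to a properly embedded line in $\wt M/H$. This line has the same intersection number with the homotopic closed surfaces $\wt S/H$ and $\wt f(\wt S)/H$. The first number is $1$ or $-1$ if $g$ has an axis traversing $E$ forwards or backwards. It is $0$ otherwise, since the two ends of $\wt\gamma$ then lie on the same side of $\wt S$. The second number is $1$ or $-1$ if $x$ is in the image of a piece on which $u$ preserves or reverses orientation, and it is $0$ otherwise. This proves the equivalence.
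\end{proof}

\begin{lemma}\label{lem_islinear}
Suppose $\phi$ is transitive and $\kappa$ contains the closed orbits that meet $f(\del A)$. Then $S$ is linear for $\tau$, and no singular orbit crosses $S$ negatively.
\end{lemma}

\begin{proof}
Lozenges contain no singular points, so the second claim follows from Lemma~\ref{lem_crossing}.

Orient the reversed annuli so that $\phi$ crosses them positively. Their boundaries map into $\kappa$, so algebraic intersection with them defines a homomorphism $\alpha\colon\mr G\to\Z$. By Lemma~\ref{lem_crossing}, $\alpha=n_-$ on closed orbits outside $\kappa$.

Let $\delta$ be a prong curve of an orbit $\gamma$ in $\kappa$. If $\gamma$ misses $f(\del A)$, then $\delta$ is homotopic to a positive multiple of $\gamma$ in $M-f(\del A)$, and again $\alpha(\delta)=n_-(\delta)$. If $\gamma$ meets $f(\del A)$, then a multiple of $\gamma$ is homotopic into $S$. So $\gamma$ is elliptic, $n_-(\delta)=0$, and $f(A)$ misses $\gamma$ by Lemma~\ref{lem_crossing}. Near a boundary curve on $\gamma$, each annulus lies in an open quadrant, and so it misses the local stable half-leaves. Hence $\delta$ misses $f(A)$ when it is drawn close to $\gamma$, and $\alpha(\delta)=0$.

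By \ref{V2}, $\alpha=n_-$ on all directed cycles of $\Gamma$. By \eqref{eq_length}, we may take $\lambda=\langle\,\cdot\,,[S]\rangle+2\alpha$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thma}]
If $S$ is carried with signs and $\Neg(S)$ consists of annuli and tori, then $S$ is extremal by Lemma~\ref{lem_index}.

Conversely, let $S$ be extremal. If $\phi$ is not an Anosov suspension, enlarge any given $\kappa$ so that Lemma~\ref{lem_islinear} applies. If $\phi$ is an Anosov suspension, it has no singular orbits and $S$ is isotopic to a union of fibers. Translation length on directed cycles is then a multiple of the class of the fibration, so $S$ is linear for every $\tau$.

In both cases, Theorem~\ref{thm_linear} shows that up to isotopy $S$ is carried with signs and $\chi(\Neg(S))=0$. No part has positive Euler characteristic, so every negative part is an annulus or a torus.
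\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmb}]
The two formulations of (a) are equivalent by \cite[Theorem E]{LMTc}.

(a)$\Rightarrow$(c). A carried surface is extremal by Lemma~\ref{lem_index}. If it meets a tube, it does so in positive meridional disks or in annuli. In the second case a multiple of the core is homotopic into $S$, so the core is elliptic. Hence no orbit of $\kappa$ crosses $S$ negatively.

(c)$\Rightarrow$(b). If $\phi$ is an Anosov suspension, then (c) forces every component of $S$ to be a positively oriented fiber, and (b) follows. Otherwise take $f$ and $A$ as in Section~\ref{sec_count}. Since $\kappa$ kills perfect fits, the lozenge of a reversed annulus would contain a lift of an orbit of $\kappa$. This orbit would be two-pronged, and by Lemma~\ref{lem_crossing} it would cross $S$ negatively. So $A=\varnothing$, and (b) follows from the same lemma.

(b)$\Rightarrow$(a). By \ref{V2}, no directed cycle of $\Gamma$ crosses $S$ negatively. By \eqref{eq_length}, $S$ is linear for $\tau$ with $\lambda=\langle\,\cdot\,,[S]\rangle$. Now apply Theorem~\ref{thm_linear}.

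For the last assertion, note that the core of a reversed annulus is a simple closed curve in $S$. By \ref{O3}, it is homotopic to a positive multiple of one closed orbit and to a negative multiple of another. If $S$ contains no such curve then $A=\varnothing$, and (b) holds by Lemma~\ref{lem_crossing}.
\end{proof}

\end{document}
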